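\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hh}{\widehat h}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}

\title{The exact order of the number of good approximations\\ to the origin of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines how many exceptions there can be, as a function of $\eps$, in the elliptic case of the following theorem. Let $A$ be an abelian variety over a number field $K$, let $H$ be the multiplicative height attached to an ample divisor, and let $d_w(\cdot,X)$ be the distance to a subvariety $X$ at a place $w$.

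\begin{thm}[Faltings {\cite[Theorem 2]{Fal}}]
For each $\eps>0$, only finitely many $P\in A(K)\setminus X$ satisfy $d_w(P,X)<H(P)^{-\eps}$.
\end{thm}

We take for $A$ an elliptic curve and for $X$ its origin. Finiteness then goes back to Siegel, whose argument Gross and Silverman \cite{GS} made explicit in order to count $S$-integral points. Farhi \cite{Fa1,Fa2} used Vojta's method \cite{Vo} to count the solutions of simultaneous inequalities at any number of places. In rank $r$ his bounds have order $\eps^{-(r+1)/2-o(1)}$. They either require a large additive threshold in the inequalities, or depend on the torsion subgroup and on the least positive canonical height. We know of no later improvement of them.

We show that the true order is $\eps^{-r/2}$. A threshold independent of $\eps$ is enough for a bound of this order that is uniform in the curve and the field. We also obtain a uniform bound with no threshold, and we show that our bounds have the right order for every value of the threshold.

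\section{Notation and results}

Let $E$ be the elliptic curve $Y^2Z=4X^3-g_2XZ^2-g_3Z^3$ over a number field $K$, with origin $0=(0:1:0)$ and affine coordinates $x=X/Z$, $y=Y/Z$. Absolute values extend the usual ones of $\QQ$. For a place $v$, let $\iota_v=1$ if $v$ is infinite and $\iota_v=0$ otherwise. Put
\[
\nu_v=\frac{[K_v:\QQ_v]}{[K:\QQ]},\quad M_v=\max(1,|g_2|_v,|g_3|_v),\quad m_v=\log M_v,\quad c_v=16\,\iota_v,
\]
\[
\eta=\sum_v\nu_vm_v,\qquad \kappa=\eta+5,\qquad
\dist_v(P,0)=\frac{\max(|X|_v,|Z|_v)}{\max(|X|_v,|Y|_v,|Z|_v)} .
\]
We write $h$ for the absolute logarithmic Weil height, defined with maximum norms, and $|P|^2=\hh(P)=\lim n^{-2}h(nP)$. Thus $|\cdot|$ is a Euclidean norm on $E(K)\otimes\RR$.

Let $S$ be a finite set of places, and let $\lambda_v\ge0$ $(v\in S)$ satisfy $\sum_{v\in S}\nu_v\lambda_v=1$. Let $\Gamma$ be a subgroup of $E(K)$ of rank $r\ge0$, for example $E(K)$ itself. For $0<\eps\le1$ and $\beta\ge0$, let $N(\eps,\beta)$ be the number of $P\in\Gamma$ such that
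\begin{equation}\label{system}
\dist_v(P,0)<\exp\bigl\{-\lambda_v\bigl(\eps h(P)+\beta\kappa\bigr)-2m_v-c_v\bigr\}\qquad(v\in S).
\end{equation}

In this notation, \cite[Th\'eor\`eme 2.1]{Fa2} concerns $\Gamma=E(K)$, $r\ge1$ and $\eps<1/15788$. With $\ell=|\log\eps|$, it reads
\[
N\bigl(\eps,\,56\,\eps^{-1-183/\log\ell}\bigr)\le
34\,\eps^{-1/2}\ell^{3/2}(\log\ell)^{-1/2}\Bigl(499\,\eps^{-1/2}e^{\sqrt{\ell\log\ell}}\Bigr)^r .
\]
Th\'eor\`eme 2.2 of that paper gives $2r^2\eps^{-1/2}\ell^2(\log(r\ell)+82)(499\,\eps^{-1/2})^r$, for a $\beta$ that grows faster than every power of $1/\eps$. Our first theorem contains both.

\begin{theorem}[First main theorem]\label{T1}
For $0<\eps\le1$,
\[
N(\eps,1)\le1000\,\bigl(20\,\eps^{-1/2}\bigr)^r .
\]
\end{theorem}

\begin{theorem}[Second main theorem]\label{T2}
Let $0<\eps\le1$, $\beta\ge0$ and $\tau=\min(1,\eps+\beta)$. Then
\begin{equation}\label{uniform}
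N(\eps,\beta)\le2\cdot10^4\,\frac{\log(e/\tau)}{\tau}\,\bigl(30\,\eps^{-1/2}\bigr)^r .
\end{equation}
If $r\ge1$ and $\hh_{\min}$ is the least positive value of $\hh$ on $\Gamma$, we also have
\begin{equation}\label{fixed}
N(\eps,0)\le\#\Gamma_{\rm tor}\Bigl(1+\sqrt{12\kappa/(\eps\hh_{\min})}\Bigr)^r+1000\,\bigl(30\,\eps^{-1/2}\bigr)^r .
\end{equation}
\end{theorem}

Inequality \eqref{fixed} sharpens \cite[Th\'eor\`eme 2.3]{Fa2}. The case $\beta=0$ of \eqref{uniform} bounds the same set in terms of $\eps$ and $r$ alone.

\begin{theorem}[Third main theorem]\label{T3}
\begin{enumerate}
\item[(i)] For every fixed choice of $K,E,S,(\lambda_v),\Gamma$ and $\beta\ge0$, the quantity $\eps^{r/2}N(\eps,\beta)$ stays between two positive constants for $0<\eps\le1$.
\item[(ii)] Let $E$ be the curve $y^2=4x^3-4x$. For each $r\ge0$ there is $c(r)>0$ with the following property. Given $0<\eps\le1$ and $\beta\ge0$, one can choose $K$, $S$, $(\lambda_v)$ and $\Gamma$ of rank $r$ so that
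\[
N(\eps,\beta)\ge c(r)\,\frac{\log(e/\tau)}{\tau}\,\eps^{-r/2}.
\]
\end{enumerate}
\end{theorem}

For each $r$, the largest possible value of $N(\eps,\beta)$ therefore has the exact order $\eps^{-r/2}\tau^{-1}\log(e/\tau)$ in the whole range of $\eps$ and $\beta$. We do not determine how the best constant grows with $r$. The examples in (ii) use subgroups over varying fields, and we do not know whether the factor involving $\tau$ is needed when $K$ is fixed and $E$ varies.

In the two corollaries, $S$ is any set of $s\ge1$ places and $0<\eps\le1$.

\begin{corollary}[of Theorem \ref{T1}]\label{C1}
At most $250\cdot4^s(30\,\eps^{-1/2})^r$ points $P\in\Gamma$ satisfy
\[
\prod_{v\in S}\dist_v(P,0)^{\nu_v}\le e^{-\eps h(P)-4\eta-26}.
\]
\end{corollary}

\begin{corollary}[of Theorem \ref{T2}]\label{C2}
At most $10^4\cdot4^s\,\eps^{-1}\log(2e/\eps)\,(43\,\eps^{-1/2})^r$ points $P\in\Gamma$ satisfy
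\[
\prod_{v\in S}\dist_v(P,0)^{\nu_v}\le e^{-\eps h(P)-2\eta-16}.
\]
\end{corollary}

Here is the plan of the proof. The usual method covers $\Gamma\otimes\RR$ by narrow cones and applies inequalities of Vojta and Mumford type to the solutions in each cone. The new step is to apply Vojta's inequality to \emph{shortest differences} of solutions, each with its own exponent of approximation. We sort the solutions into dyadic ranges of height. Differences of points in one range are again close to the origin. Suppose that the shortest of them approximates the origin with exponent about $\theta$. By packing, the range contains $O((\theta/\eps)^{r/2})$ points. Vojta's inequality involves only directions, which form a sphere of dimension $r-1$, and it shows that there are $O(\theta^{-(r-1)/2}\log^2\theta)$ such ranges. The product is $O(\eps^{-r/2}\sqrt\theta\log^2\theta)$, and the sum over dyadic $\theta$ converges.

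The Vojta inequality is proved in \S\S\ref{local}--\ref{vojta}. It is a variant of \cite[Th\'eor\`eme 9.3]{Fa2} and follows the same general design. We give a full proof because we need it for differences of solutions and with other constants. In \S\ref{mumford} we combine Mumford's gap principle \cite{Mu} with the averaging of N\'eron functions used by Hindry and Silverman \cite{HS}. This replaces all information on torsion and on $\hh_{\min}$. The theorems and corollaries are proved in \S\ref{proofs} and \S\ref{cors}. Standard formulas are collected in \S\ref{formulary}, and a volume lemma in \S\ref{appendix}.

\section{Local parametrisation of $E$}\label{local}

In the chart $t=X/Y$, $w=Z/Y$ the curve has equation
\begin{equation}\label{chart}
w=4t^3-g_2tw^2-g_3w^3 ,
\end{equation}
and $\dist_v(P,0)=\max(|t|_v,|w|_v)$ whenever this distance is less than $1$. Let $\CC_v$ be the completion of an algebraic closure of $K_v$, and let $\|\cdot\|_v$ be the maximum norm. Put $\rho_v=e^{-m_v-6\iota_v}$. Put $b_v=1$ for infinite $v$ and $b_v=\frac34m_v-\log|4|_v$ for finite $v$. Then
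\begin{equation}\label{sums}
\sum_v\nu_vb_v\le\kappa,\qquad \sum_v\nu_v\log(1/\rho_v)=\eta+6 .
\end{equation}

For infinite $v$ and $z\in\CC$, let $\xi_v(z)=(\wp(-2z):\wp'(-2z):1)$. For finite $v$, choose $u\in\CC_v$ with $|u|_v=M_v^{-1/4}$. The coordinates $x'=4u^2x$, $y'=4u^3y$ give the integral model
\[
E':\quad y'^2=x'^3-4u^4g_2x'-16u^6g_3 ,
\]
on which $-x'/y'=-t/u$. For $|z|_v<\rho_v$, let $\xi_v(z)$ be the point of the formal group of $E'$ with $t=z$. In both cases $\xi_v(-z)=-\xi_v(z)$ and $t(\xi_v(z))=z+O(z^2)$. We write $G_v$ for the N\'eron function (\S\ref{heights}).

\begin{lemma}\label{loc}
Let $v$ be any place.
\begin{enumerate}
\item[(i)] If $\dist_v(P,0)<e^{-2m_v-c_v}$, then $P=\xi_v(z)$ with $|z|_v\le2^{\iota_v}\dist_v(P,0)$.
\item[(ii)] If $0<|z|_v<\rho_v$, then $\xi_v(z)\ne0$ and $G_v(\xi_v(z))\ge\log(\rho_v/|z|_v)$.
\item[(iii)] Let $Q\in E(\CC_v)$ and $(a,a')\in\ZZ^2\setminus\{0\}$. On the bidisc $|z|_v,|z'|_v<\rho_v$, the map $Q+a\xi_v(z)+a'\xi_v(z')$ has an analytic lift $\Phi$ to $\CC_v^3\setminus\{0\}$ with
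\[
\|\Phi(0,0)\|_v=1,\qquad\log\|\Phi(z,z')\|_v\le(a^2+a'^2)\,b_v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $v$.

\emph{Finite places.} In (i), equation \eqref{chart} gives $|w|=|4t^3|$. If $P\ne0$, then $|x'|=|u/t|^2>1$. So $P$ lies in the formal group, and we take $z=t$. For (ii), formula \eqref{Gfin} gives $G(\xi(z))\ge\log|u/z|$, and $|u|\ge\rho$.

For (iii), translation by the formal group does not change the reduction of a point of $E'$ in the projective plane. Indeed, reduction is a homomorphism on the subgroup of points with non-singular reduction, and all other points reduce to the unique singular point. Hence one projective coordinate on $E'$ is largest throughout the bidisc. Dividing by it gives an analytic lift $(X',Y',Z')$ of constant norm $1$. The norm of $(X'/(4u^2),Y'/(4u^3),Z')$ then lies between $1$ and $|4u^3|^{-1}=e^b$, and we rescale by a constant.

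\emph{Infinite places.} Let $\delta=1/(10M)$. For $|t|\le\delta$, the right side of \eqref{chart} is a contraction of the disc $|w|\le\delta$, with derivative at most $1/20$. In this bidisc the curve is therefore a graph over the $t$-disc. Since
\[
dz=-\frac{dx}{2y}=\frac{dt}{1+2g_2tw+3g_3w^2},
\]
the point above $t$ is $\xi(z(t))$ with $|z(t)-t|\le|t|/19$. This proves (i).

By Rouch\'e's theorem, $z(t)$ takes every value of modulus less than $\delta/2$. So $\xi$ is injective on that disc, and a shortest non-zero period $\omega$ of $\xi$ has $|\omega|\ge1/(20M)$. For $0<|z|<\rho$, apply \eqref{Ginf} with $\zeta=\pm z/\omega$, where $\Im\zeta\ge0$ and $\Im\varpi\ge\sqrt3/2$. We have $|\zeta|<1/20$. The Bernoulli term is positive, $|1-e^{2\pi i\zeta}|\le2\pi|\zeta|$, and the series is less than $1/10$. Thus $G(\xi(z))\ge-\log(7|\zeta|)\ge-\log(140M|z|)$, which gives (ii).

For (iii), let $\phi$ be a holomorphic lift of $z\mapsto Q+\xi(z)$. With Euclidean norms,
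\[
\Delta\log\|\phi\|_2=2\,\|\phi\wedge\phi'\|_2^2\,/\,\|\phi\|_2^4 ,
\]
and this does not depend on the lift. For $\phi=(x,y,1)$, the components of $\phi\wedge\phi'$ are, up to sign, $2y$, $12x^2-g_2$ and $y^2+2g_2x+3g_3$. So the Laplacian lies between $0$ and $2(1+144+16)M^2=322M^2$. On the disc of radius $R=(|a|+|a'|)\rho$, multiply $\phi$ by the exponential of a holomorphic function so that $\|\phi\|_2=1$ on the boundary. The maximum principle gives $-81M^2R^2\le\log\|\phi\|_2\le0$. Then $\Phi=\phi(az+a'z')/\|\phi(0)\|$ satisfies
\[
\log\|\Phi\|\le81M^2R^2+\tfrac12\log3\le a^2+a'^2 .\qedhere
\]
\end{proof}

For $T\ge0$, define two subsets of $E(K)$:
\begin{align*}
U(T)&=\{P:\ \dist_v(P,0)<e^{-\lambda_vT-2m_v-c_v}\text{ for all }v\in S\},\\
V(T)&=\{P:\ \text{for all }v\in S,\ P=\xi_v(z)\text{ with }|z|_v<4^{-\iota_v}\rho_ve^{-\lambda_vT}\}.
\end{align*}
Both contain $0$ and shrink as $T$ grows. At infinite places $\xi_v$ is a homomorphism, and at finite places the formal group law has integral coefficients. Lemma \ref{loc}(i) therefore gives
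\begin{equation}\label{diff}
P,Q\in U(T)\ \Longrightarrow\ P-Q\in V(T).
\end{equation}

\section{The auxiliary function}\label{aux}

In \S\S\ref{aux}--\ref{vojta} we fix an integer $m\ge6$ and put
\[
\theta=2^{4-m},\qquad n=\lfloor(2^m-1)/m\rfloor,\qquad d=nm+1 ,
\]
so that $10/\theta\le d\le2^m$. Let $a_1,\dots,a_m$ be positive integers with
\begin{equation}\label{ratio}
a_i^2\ge48\,m^22^m\,a_{i+1}^2\qquad(1\le i<m).
\end{equation}
Put $A=d\sum a_i^2$ and $\Omega=md\,a_1^2\kappa$. Since $\sum a_i^2\le1.01\,a_1^2$, we have
\begin{equation}\label{AO}
A\kappa\le\Omega/5 .
\end{equation}

Embed $E^m$ in a product of projective planes by
\[
(Q_1,\dots,Q_m)\longmapsto\bigl((Q_i)_i,\ (a_iQ_i-a_jQ_j)_{i<j}\bigr),
\]
and let $L$ be the pull-back of $\mathcal O(a_1^2,\dots,a_m^2,n,\dots,n)$. The quadratic form $\sum y_i^2+n\sum_{i<j}(y_i-y_j)^2$ has eigenvalues $1,d,\dots,d$. By Riemann--Roch,
\[
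N_k:=\dim H^0(E^m,L^k)=(3k)^md^{m-1}\prod a_i^2 .
\]
The integer $k$ will tend to infinity with all other data fixed. For large $k$, every section is the restriction of a multihomogeneous form.

The maximum norms on the planes give metrics on $L$. Let $\|s\|_v$ be the supremum norm of a section on $E^m(\CC_v)$. For $\bP=(P_1,\dots,P_m)\in E(K)^m$ and a non-zero $K$-rational element $c$ of the fibre of $L^k$ at $\bP$, the product formula reads
\begin{equation}\label{product}
\sum_v\nu_v\log\|c\|_v=-k\,h_L(\bP),\qquad
h_L(\bP)=\sum_ia_i^2h(P_i)+n\sum_{i<j}h(a_iP_i-a_jP_j).
\end{equation}

We expand sections at $\bP$ in the parameters $t(Q_i-P_i)$. A multi-index $I$ has length $|I|=\sum I_i$ and weight $\langle I\rangle=\sum I_i/a_i^2$, so $|I|\le a_1^2\langle I\rangle$. The index $\ind(s,\bP)$ is the least weight of a non-zero coefficient. If $\langle I\rangle\le\ind(s,\bP)$, the $I$-th coefficient is an element $c_I$ of the fibre that does not depend on the local trivialisation.

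\begin{lemma}\label{cauchy}
If $\langle I\rangle\le\ind(s,\bP)$, then at every place
\[
\log\|c_I\|_v\le\log\|s\|_v+kAb_v+|I|\log(1/\rho_v).
\]
\end{lemma}

\begin{proof}
Put $Q_i=P_i+\xi_v(z_i)$. In a form representing $s$, substitute the lifts of $Q_i$ and of $a_iQ_i-a_jQ_j$ given by Lemma \ref{loc}(iii). We obtain an analytic function $f$ on the polydisc $|z_i|_v<\rho_v$. As $\sum a_i^2+n\sum_{i<j}(a_i^2+a_j^2)\le A$, it satisfies
\begin{equation}\label{supf}
|f|_v\le\|s\|_v\,e^{kAb_v}.
\end{equation}
The coefficient of $z^I$ in $f$ has absolute value $\|c_I\|_v$. Apply Cauchy's inequality.
\end{proof}

\begin{proposition}\label{siegel}
For all large $k$ there is a non-zero section $s_k$ of $L^k$, defined over $K$, such that $\ind(s_k,0)\ge kmd/2$, $\|s_k\|_v\le1$ at finite places, and $\log\|s_k\|_v\le k\Omega+o(k)$ at infinite places.
\end{proposition}

\begin{proof}
Let $D=[K:\QQ]$. Suppose that $B_v\ge1$ for all $v$, with equality for almost all $v$. Then the number of $\alpha\in K$ with $|\alpha|_v\le B_v$ for all $v$ lies between $C^{-1}\prod B_v^{D\nu_v}$ and $C\prod B_v^{D\nu_v}$, where $C$ depends only on $K$ \cite[Ch.~V, \S1]{La}.

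Choose a basis of $H^0(E^m,L^k)$ consisting of monomials. These have norm at most $1$ at every place. Consider their combinations whose coefficients are integers of $K$ with all conjugates of modulus at most $e^{k\Omega}$. There are at least $(C^{-1}e^{Dk\Omega})^{N_k}$ of them.

The number of $I$ with $\langle I\rangle<kmd/2$ is asymptotic to $(kmd/2)^m\prod a_i^2/m!$. Its ratio to $N_k$ tends to
\[
\frac{d\,(m/6)^m}{m!}\le\frac{(e/3)^m}{\sqrt{2\pi m}}<\frac16 .
\]
List these $I$ by non-decreasing weight. Trivialise $L^k$ near $0$ by the monomial in the $Y$-coordinates, which has norm $1$ at $0$ at every place. If two of our sections have the same coefficients before $I$, then Lemma \ref{cauchy} bounds the difference of their $I$-th coefficients by numbers $B_v\ge1$ with
\[
\sum_v\nu_v\log B_v\le\log(2N_k)+k\Omega+kA\kappa+\tfrac12kmd\,a_1^2(\eta+6)\le2k\Omega
\]
for large $k$. Here we used \eqref{sums} and \eqref{AO}. Given the earlier coefficients, the $I$-th one thus takes at most $Ce^{2Dk\Omega}$ values. The whole list takes at most $(Ce^{2Dk\Omega})^{N_k/6}$ values. For large $k$, two distinct sections have the same list, and we let $s_k$ be their difference.
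\end{proof}

\section{Extrapolation}

\begin{proposition}\label{extra}
Let $H>0$ and $P_i\in V(\theta H/a_i^2)$ for $1\le i\le m$. If $\ind(s_k,\bP)\le kmd/8$ for all large $k$, then
\[
\tfrac38\,\theta\,md\,H\le h_L(\bP)+1.4\,\Omega .
\]
\end{proposition}

\begin{proof}
Choose $I$ with $\langle I\rangle=\ind(s_k,\bP)$ and $c_I\ne0$. Let $v\in S$ and put
\[
R_i=2^{-\iota_v}\rho_v\exp(-\lambda_v\theta H/a_i^2).
\]
By hypothesis $P_i=\xi_v(\zeta_i)$ with $|\zeta_i|_v<2^{-\iota_v}R_i$. Take $f$ as in the proof of Lemma \ref{cauchy}, and let $g(z)=f(z-\zeta)$. The function $g$ satisfies \eqref{supf} on the polydisc of radius $2^{-\iota_v}\rho_v$. Since $P_i+\xi_v(-\zeta_i)=0$, its expansion at $0$ contains only monomials of weight at least $kmd/2$. Hence
\[
|g(z)|_v\le\|s_k\|_v\,e^{kAb_v}\exp(-\lambda_v\theta H\,kmd/2)\qquad(|z_i|_v<R_i).
\]
At a finite place this follows term by term. At an infinite place it is the Schwarz lemma for the functions $\sigma\mapsto g(\sigma^{q/a_1^2}z_1,\dots,\sigma^{q/a_m^2}z_m)$, where $q=\prod a_i^2$ and $|z_i|_v<\rho_v/2$. Cauchy's inequality at $\zeta$, with radii $2^{-\iota_v}R_i$, now gives
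\[
\log\|c_I\|_v\le\log\|s_k\|_v+kAb_v+|I|\log(4^{\iota_v}/\rho_v)-\lambda_v\theta H\bigl(kmd/2-\langle I\rangle\bigr).
\]
Use this for $v\in S$ and Lemma \ref{cauchy} for $v\notin S$. By \eqref{product},
\[
-k\,h_L(\bP)\le k\Omega+kA\kappa+\tfrac18kmd\,a_1^2(\eta+6+\log4)-\tfrac38k\theta mdH+o(k).
\]
The second and third terms on the right are each at most $k\Omega/5$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{Height inequality \`a la Vojta}\label{vojta}

\begin{theorem}\label{V}
Let $m\ge6$ and $\theta=2^{4-m}$. There are no points $P_1,\dots,P_m\in E(K)$ with all of the following properties:
\begin{enumerate}
\item[(a)] $P_i\in V(\theta|P_i|^2)$ for all $i$;
\item[(b)] $|P_1|^2\ge8^{m(m+1)}\kappa$, and $|P_{i+1}|^2\ge8^m|P_i|^2$ for $i<m$;
\item[(c)] the unit vectors $P_i/|P_i|$ lie in one closed ball of radius $\sqrt\theta/2$.
\end{enumerate}
\end{theorem}

We use Evertse's form of Roth's lemma \cite[Theorem 3]{Ev}. His heights are defined with Euclidean norms, and the factor $2$ in front of $\sum D_i$ below absorbs the change of norm.

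\begin{lemma}[Evertse]\label{roth}
Let $0<\delta\le1$, and let $D_1,\dots,D_m$ be positive integers with $D_i/D_{i+1}\ge2m^2/\delta$. Let $F\ne0$ be a polynomial with algebraic coefficients, of degree at most $D_i$ in its $i$-th variable, and let $h(F)$ be the projective height of its coefficients. Suppose that the algebraic numbers $\alpha_1,\dots,\alpha_m$ satisfy
\[
D_i\,h(\alpha_i)>(3m^2/\delta)^m\Bigl(h(F)+2\sum_jD_j\Bigr)\qquad(1\le i\le m).
\]
Then $\partial^IF(\alpha_1,\dots,\alpha_m)\ne0$ for some $I$ with $\sum I_i/D_i<m\delta$.
\end{lemma}

\begin{proposition}\label{zero}
Let $P_1,\dots,P_m\in E(K)$ be non-torsion points with
\begin{equation}\label{large}
3a_i^2\,h(x(P_i))>2m\,8^{m^2}a_1^2\kappa\qquad(1\le i\le m).
\end{equation}
Then $\ind(s_k,\bP)<kmd/8$ for all large $k$.
\end{proposition}

\begin{proof}
Let $s_Z$ be the monomial section of $L^k$ in the $Z$-coordinates. With $\Psi$ as in \S\ref{addition}, consider the rational function
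\[
g=\frac{s_k}{s_Z}\prod_{i<j}\Psi_{a_i,a_j}(Q_i,Q_j)^{3nk}
\]
on $E^m$. By \eqref{divPsi}, its divisor is
\[
\operatorname{div}s_k+3nk\sum_{i<j}\{a_iQ_i+a_jQ_j=0\}-3k\bigl(1+2n(m-1)\bigr)\sum_ia_i^2\{Q_i=0\}.
\]
So $g$ is regular on $(E\setminus\{0\})^m$, its pole along $Q_i=0$ has order at most $6kda_i^2$, and its index at $\bP$ is at least that of $s_k$. The product of the $2^m$ functions $g(\pm Q_1,\dots,\pm Q_m)$ is therefore a non-zero polynomial $F$ in $x(Q_1),\dots,x(Q_m)$, of degree at most $D_i=3\cdot2^mkda_i^2$ in $x(Q_i)$. Since $x-x(P_i)$ is a local parameter at $P_i$, the index of $F$ at $(x(P_i))_i$ for the weights $1/D_i$ is at least $\ind(s_k,\bP)/(3\cdot2^mkd)$.

When $|x(Q_i)|_v\le1$ for all $i$, inequality \eqref{normP} and Lemma \ref{Psi} give $|g|_v\le\|s_k\|_v\gamma_v^{3kA/2}$, first on a dense subset and then everywhere by continuity. The coefficients of $F$ are bounded by its supremum on the unit polydisc. Using $\sum\nu_v\log\gamma_v\le2\kappa$, \eqref{AO} and $\kappa\ge5$, we get for large $k$
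\[
h(F)+2\sum D_i\le2^m\bigl(k\Omega+3kA\kappa+6kA+o(k)\bigr)\le2^{m+1}k\Omega .
\]
Apply Lemma \ref{roth} with $\delta=1/(24\cdot2^m)$. The condition on the degrees is \eqref{ratio}. The condition on the heights follows from \eqref{large}, because $3m^2/\delta=72m^22^m\le8^m$. We obtain $\ind(s_k,\bP)<3\cdot2^mkd\cdot m\delta=kmd/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{V}]
Suppose that such points exist, and put $a_i=\lceil\sqrt H/|P_i|\rceil$. As $H\to\infty$, the vector $a_iP_i/\sqrt H$ tends to $P_i/|P_i|$. By (c) and Lemma \ref{vol}(iv), we can fix $H$ so large that
\[
H\le a_i^2|P_i|^2\le1.01\,H,\qquad
\sum_{i<j}|a_iP_i-a_jP_j|^2\le1.01\,m^2\theta H/4 .
\]
By (b), $a_i^2/a_{i+1}^2\ge8^m/1.01$, so \eqref{ratio} holds. By \eqref{normP} and \eqref{compare},
\[
3h(x(P_i))\ge2h(P_i)-2\kappa\ge2|P_i|^2-4\kappa\ge|P_i|^2 .
\]
The left side of \eqref{large} is thus at least $H$. Its right side is less than $H$, by (b) and $a_1^2\le1.01H/|P_1|^2$. So Proposition \ref{zero} applies. By (a) we have $P_i\in V(\theta H/a_i^2)$, and Proposition \ref{extra} applies as well.

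On the other hand, \eqref{compare} and $\sum a_i^2+n\binom m2\le A$ give
\[
h_L(\bP)\le1.01\,mH\,(1+d\theta/4)+1.6\,A\kappa .
\]
Insert this in Proposition \ref{extra} and divide by $mdH$. Since $1/d\le\theta/10$ and $\Omega/(mdH)\le1.01\kappa/|P_1|^2$, we find
\[
0.375\,\theta\le0.3535\,\theta+2\kappa/|P_1|^2 .
\]
Hence $|P_1|^2\le100\kappa/\theta$, contrary to (b).
\end{proof}

\section{Height inequality \`a la Mumford}\label{mumford}

\begin{theorem}\label{M}
If $P_1,\dots,P_N$ are distinct points of $U(T)$, then
\[
\frac13\sum_{i\ne j}|P_i-P_j|^2\ge N(N-1)\,T-N\Bigl(0.8\,\kappa+\frac12\log N\Bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{decomp}, the left side equals $\sum_v\nu_v\sum_{i\ne j}G_v(P_i-P_j)$. For $v\in S$, we have $G_v(P_i-P_j)\ge\lambda_vT$ by \eqref{diff} and Lemma \ref{loc}(ii). For $v\notin S$ we use \eqref{elkies}. Finally $j_E=1728g_2^3/(g_2^3-27g_3^2)$ has height at most $3\eta+\log1728$, so that $h(j_E)/12+16/5\le0.8\kappa$.
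\end{proof}

\begin{corollary}\label{gap}
\begin{enumerate}
\item[(i)] If $T\ge4\kappa$, distinct points $P,Q\in U(T)$ satisfy $|P-Q|^2>2T$.
\item[(ii)] Let $T=\sigma\kappa$ with $0<\sigma\le1$, and let $R\ge0$. The number of $P\in\Gamma\cap U(T)$ with $|P|^2\le R^2T$ is at most $8\sigma^{-1}\log(e/\sigma)\,(1+R)^r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $N=2$ of the theorem gives $|P-Q|^2\ge3(T-\kappa)$, which proves (i).

For (ii), suppose that the images of $N$ distinct points of $U(T)$ lie in a closed ball of radius $\sqrt T$. Then $\sum_{i\ne j}|P_i-P_j|^2\le2N^2T$ by Lemma \ref{vol}(iv). The theorem gives $NT\le3T+2.4\kappa+1.5\log N$, and so $\sigma N\le5.4+0.3\log N$. Since $\log N\le\sigma N-1+\log(1/\sigma)$, we get $N\le8\sigma^{-1}\log(e/\sigma)$. Now apply Lemma \ref{vol}(i).
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{proofs}

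\subsection{Counting the points of large height}

For $j\ge2$, put $T_j=2^j\kappa$ and
\[
\mathcal A_j=\{P\in\Gamma\cap U(T_j):\ |P|^2\le2T_j/\eps\}.
\]
These sets are finite and contain $0$. Let $J$ be the set of $j\ge2$ with $\mathcal A_j\ne\{0\}$.

\begin{proposition}\label{key}
We have $\sum_{j\in J}\#\mathcal A_j\le970\,(20\,\eps^{-1/2})^r$.
\end{proposition}

\begin{proof}
If $r=0$, then $J$ is empty by Corollary \ref{gap}(i). Assume $r\ge1$. For $j\in J$, let $Q_j$ be a difference of two distinct points of $\mathcal A_j$ with $|Q_j|$ least. By \eqref{diff}, Corollary \ref{gap}(i) and the fact that $0\in\mathcal A_j$,
\[
Q_j\in V(T_j),\qquad 2T_j<|Q_j|^2\le2T_j/\eps .
\]
There is thus a unique integer $m\ge6$, which we call the type of $j$, such that
\begin{equation}\label{type}
\frac{T_j}{2\theta}<|Q_j|^2\le\frac{T_j}{\theta},\qquad\theta=2^{4-m}.
\end{equation}
Fix $m$. For $j$ of type $m$, Lemma \ref{vol}(ii) gives
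\begin{equation}\label{size}
\#\mathcal A_j\le\Bigl(1+\frac{2\sqrt{2T_j/\eps}}{|Q_j|}\Bigr)^r
\le\Bigl(\frac{3\sqrt{2T_j/\eps}}{|Q_j|}\Bigr)^r\le\bigl(6\sqrt{\theta/\eps}\bigr)^r .
\end{equation}

We claim that a closed ball of radius $\sqrt\theta/2$ contains $Q_j/|Q_j|$ for at most $7m^2$ indices $j$ of type $m$. Otherwise, since $7m^2\ge3m(m+1)+(m-1)(3m+1)$, we can select $m$ such indices with
\[
j_1\ge3m(m+1),\qquad j_{i+1}\ge j_i+3m+1 .
\]
By \eqref{type}, we have $Q_{j_i}\in V(\theta|Q_{j_i}|^2)$, $|Q_{j_1}|^2\ge8^{m(m+1)}\kappa$ and $|Q_{j_{i+1}}|^2\ge8^m|Q_{j_i}|^2$. This contradicts Theorem \ref{V} and proves the claim.

By Lemma \ref{vol}(iii) and $\theta\le1/4$, the number of indices of type $m$ is at most
\begin{equation}\label{number}
14\,rm^2\bigl(1+2/\sqrt\theta\bigr)^{r-1}\le14\,rm^2\bigl(2.5/\sqrt\theta\bigr)^{r-1}.
\end{equation}
Multiply \eqref{size} by \eqref{number} and sum over $m$:
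\[
\sum_{j\in J}\#\mathcal A_j\le22.4\,r\,\bigl(15\,\eps^{-1/2}\bigr)^r\sum_{m\ge6}m^22^{-m/2}.
\]
The last series is less than $34$, and $r(3/4)^r\le81/64$. The proposition follows.
\end{proof}

\subsection{Counting the points of small height}

The next lemma is an explicit special case of the uniform bounds for small points on plane curves; compare \cite{BZ}.

\begin{lemma}\label{small}
At most $29$ points $P\in E(K)$ have $h(P)<\kappa/80$.
\end{lemma}

\begin{proof}
Let $P_i=(x_i,y_i)$, $1\le i\le15$, be affine points with distinct abscissae, and let $h_0$ be their largest height. It suffices to show that $\kappa\le80h_0$. Write $\|P_i\|_v=\max(1,|x_i|_v,|y_i|_v)$, and let $W\ne0$ be the Vandermonde determinant of the $x_i$.

On $E$, the monomial $x^ay^{2b}$ is a polynomial in $x$ of degree $a+3b$ with leading coefficient $4^b$. The matrix $(x_i^ay_i^{2b})$, with $0\le a\le2$ and $0\le b\le4$, therefore has determinant $\pm4^{30}W$. At infinite places, Hadamard's inequality gives $|W|_v\le4^{-30}15^{15/2}\prod\|P_i\|_v^{10}$. At finite places $|W|_v\le\prod\|P_i\|_v^{14}$. By the product formula,
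\[
210\,h_0\ge30\log4-\tfrac{15}2\log15>21 .
\]
Next put $f_i=4x_i^3-y_i^2=g_2x_i+g_3$. Then
\[
(1:g_2:g_3)=(x_1-x_2:f_1-f_2:x_1f_2-x_2f_1),
\]
so $\eta\le6h_0+\log10$. As $h_0>1/10$, we conclude that $\kappa\le6h_0+7.31\le80h_0$.
\end{proof}

\subsection{Proof of the first two main theorems}

Put $T(P)=\eps h(P)+\beta\kappa$. The system \eqref{system} says that $P\in U(T(P))$.

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\beta=1$, and \eqref{compare} gives $|P|^2\le h(P)+\kappa\le T(P)/\eps$. The solutions with $T(P)<4\kappa$, which include $0$, lie in $U(\kappa)$. By Corollary \ref{gap}(ii) there are at most $8(1+2\eps^{-1/2})^r$ of them. Every other solution has $T_j\le T(P)<2T_j$ for some $j\ge2$, and is then a non-zero point of $\mathcal A_j$. Proposition \ref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $T(P)\ge2\kappa$, then $T(P)\ge\frac\eps2h(P)+\kappa$. By Theorem \ref{T1}, there are at most $1000(30\,\eps^{-1/2})^r$ such solutions.

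Consider the solutions with $T(P)<2\kappa$. They satisfy $|P|^2\le3\kappa/\eps$, so Lemma \ref{vol}(ii), applied to $\Gamma/\Gamma_{\rm tor}$, gives \eqref{fixed}.

To prove \eqref{uniform}, discard the at most $29$ points of Lemma \ref{small}. The remaining points satisfy
\[
T(P)\ge\tau\kappa/80,\qquad|P|^2\le81\,h(P)\le81\,T(P)/\eps .
\]
Each has $2^{-i}\kappa\le T(P)<2^{1-i}\kappa$ for an integer $i\ge0$ with $2^i<160/\tau$. Apply Corollary \ref{gap}(ii) with $\sigma=2^{-i}$ and $R^2=162/\eps$, and sum over $i$. The number of these solutions is at most
\[
8\cdot\frac{320}\tau\,\log\frac{160e}\tau\,\bigl(14\,\eps^{-1/2}\bigr)^r
\le15600\,\frac{\log(e/\tau)}\tau\,\bigl(14\,\eps^{-1/2}\bigr)^r .
\]
Adding the three contributions gives \eqref{uniform}.
\end{proof}

\subsection{Proof of the third main theorem}

\begin{proof}[Proof of (i)]
The upper bound follows from \eqref{fixed}, and is trivial if $r=0$. The origin is always a solution, so for the lower bound we may take $\eps$ small.

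The inequalities defining $U(1+\beta\kappa)$ define a neighbourhood of $0$ in the compact group $\prod_{v\in S}E(K_v)$. Cover this group by finitely many sets, each having all its differences in that neighbourhood. There are $\gg\eps^{-r/2}$ points of $\Gamma$ with $|P|^2\le1/(8\eps)$, and a fixed positive proportion of them lie in one set of the cover. Subtract one of these points from all of them. We obtain $\gg\eps^{-r/2}$ points of $\Gamma\cap U(1+\beta\kappa)$ with $|P|^2\le1/(2\eps)$. For small $\eps$, they have $\eps h(P)\le1$ by \eqref{compare}, so they are solutions.
\end{proof}

\begin{proof}[Proof of (ii)]
For this curve $\kappa<7$, $h\le\hh+11$, and $m_v=0$ at finite places. Implied constants below depend only on $r$.

Let $p$ be an odd prime and $f\ge1$ an integer. By Bertrand's postulate there are primes $p^{2f}<\ell_1<\dots<\ell_r<2^rp^{2f}$. Choose points $Q_i$ with $x(Q_i)=\ell_i/p^{2f}$. Then $|Q_i|^2\ll f\log p$. At each place above $p$, the point $Q_i$ lies in the formal group and has $|t|_v=p^{-f}<p^{-1/(p-1)}$. In particular it is not torsion \cite[IV.6]{S1}.

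The field of definition of $Q_i$ is generated by the square root of $\ell_i(\ell_i-p^{2f})(\ell_i+p^{2f})$. The largest prime factor of this integer is $\ell_i$, and it occurs once. So these quadratic fields are independent, and for each $i$ some Galois automorphism negates $Q_i$ and fixes the other points. It follows that $\Lambda=\sum\ZZ Q_i$ is free of rank $r$. It has two further properties:
\begin{itemize}
\item each $P\in\Lambda$ has $\dist_v(P,0)=|t(P)|_v\le p^{-f}$ at all places above $p$;
\item there are $\gg\eps^{-r/2}$ points $P\in\Lambda$ with $|P|^2\le f\log p/(2\eps)$.
\end{itemize}
In both cases below, $K$ is a number field with $\Gamma\subset E(K)$, the set $S$ consists of all its places above $p$, and $\lambda_v=1$. Let $\tau_0<1$ be a sufficiently small absolute constant.

Suppose that $\tau\ge\tau_0$. Take $p=3$, $\Gamma=\Lambda$, and $f$ with $\frac12f\log3>11+7\beta$. The points just counted have $T(P)<f\log3$, so they are solutions. This suffices, because $\tau^{-1}\log(e/\tau)$ is bounded in this case.

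Suppose that $\tau<\tau_0$, so that $\tau=\eps+\beta$. The ratio of consecutive primes congruent to $3$ modulo $4$ tends to $1$. We can therefore choose such a prime $p$ with
\[
22\,\tau<T:=p^{-2}\log p\le100\,\tau ,
\]
and then $p^2\gg\tau^{-1}\log(e/\tau)$. Take $f=1$ and $\Gamma=\{P\in E(\overline\QQ):pP\in\Lambda\}$, a finitely generated group of rank $r$.

The curve is supersingular at $p$. Its reduction has no point of order $p$, so $\Gamma$ lies in the formal group at every place above $p$. In the series $[p](t)$, the coefficients of degree less than $p^2$ are divisible by $p$, and that of degree $p^2$ is a unit. If $P\in\Gamma$ had $|t(P)|_v^{p^2}>1/p$, we would get $|t(pP)|_v>1/p$, which is false. Hence $\dist_v(P,0)\le e^{-T}$ for all $P\in\Gamma$ and $v\in S$.

Each point of $\Lambda$ has $p^2$ preimages in $\Gamma$. So $\Gamma$ has $\gg p^2\eps^{-r/2}$ points with $|P|^2\le T/(2\eps)$. They satisfy $T(P)\le T/2+11\tau<T$, and are therefore solutions.
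\end{proof}

\section{Proof of Corollaries \ref{C1} and \ref{C2}}\label{cors}

We use Mahler's reduction of a product inequality to finitely many systems, as in \cite[\S12]{Fa2}. Take $\beta=1$ for Corollary \ref{C1} and $\beta=0$ for Corollary \ref{C2}.

Let $P\ne0$ be a solution. If $h(P)$ were $0$, all the distances $\dist_v(P,0)$ would equal $1$, which is impossible. So $T=\eps h(P)+2\beta\kappa$ is positive. Put
\[
\delta_v=\max\bigl(0,\,-\log\dist_v(P,0)-2m_v-c_v\bigr).
\]
The hypothesis gives $\sum_{v\in S}\nu_v\delta_v\ge T$. Let $k_v=\lceil2s\nu_v\delta_v/T\rceil-1$ if $\delta_v>0$, and $k_v=0$ otherwise. Then $\sum k_v\ge s$, and we decrease the $k_v$ to non-negative integers with sum $s$.

On $S'=\{v:k_v>0\}$, put $\lambda_v=k_v/(s\nu_v)$. We have $\sum_{S'}\nu_v\lambda_v=1$ and $\delta_v>\lambda_vT/2$ for $v\in S'$. Thus $P$ satisfies \eqref{system} for $S'$, these weights, and the parameters $(\eps/2,\beta)$. The origin satisfies every such system. There are $\binom{2s-1}{s}\le4^{s-1}$ choices of $(k_v)$, and Theorems \ref{T1} and \ref{T2} give the stated bounds.\qed

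\section{Formulary}\label{formulary}

\subsection{Heights and N\'eron functions}\label{heights}

By \cite[Lemme 3.4]{Da}, in the form recorded in \cite[\S13.3]{Fa2},
\begin{equation}\label{compare}
-\kappa\le-\tfrac34\eta-5\le h(P)-\hh(P)\le\tfrac32\eta+8\le1.6\,\kappa .
\end{equation}

Let $G_v$ be the N\'eron function on $E(\CC_v)\setminus\{0\}$, normalised as in \cite[Ch.~VI]{S2}. It is even and independent of the model. The next three formulas are in \cite[VI.2--VI.4]{S2}. For $P\in E(K)\setminus\{0\}$,
\begin{equation}\label{decomp}
\hh(P)=3\sum_v\nu_vG_v(P).
\end{equation}
If $v$ is finite and $P$ has non-singular reduction on an integral model with abscissa $x'$ and discriminant $\Delta'$, then
\begin{equation}\label{Gfin}
G_v(P)=\tfrac12\log^+|x'(P)|_v-\tfrac1{12}\log|\Delta'|_v .
\end{equation}
If $v$ is infinite and $P$ corresponds to $\zeta\in\CC/(\ZZ+\ZZ\varpi)$, put $q=e^{2\pi i\varpi}$ and $u=e^{2\pi i\zeta}$. With $B_2(X)=X^2-X+\frac16$,
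\begin{equation}\label{Ginf}
G_v(P)=\pi B_2\Bigl(\frac{\Im\zeta}{\Im\varpi}\Bigr)\Im\varpi-\log|1-u|-\sum_{l\ge1}\log\bigl|(1-q^lu)(1-q^l/u)\bigr| .
\end{equation}

We also use Elkies's inequality and its non-archimedean analogue, with the constants of Baker and Petsche \cite[\S\S2.4, 3.4]{BP}. For distinct $P_1,\dots,P_N\in E(\CC_v)$,
\begin{equation}\label{elkies}
\sum_{i\ne j}G_v(P_i-P_j)\ge-\frac N{12}\log^+|j_E|_v-\iota_vN\Bigl(\frac12\log N+\frac{16}5\Bigr).
\end{equation}

\subsection{Addition and multiplication}\label{addition}

Put $\gamma_v=16M_v^2$ for infinite $v$ and $\gamma_v=M_v^2/|16|_v$ for finite $v$. Then $\sum\nu_v\log\gamma_v=2\eta+2\log16\le2\kappa$. For an affine point, write $[P]=\max(1,|x(P)|_v)$. The equation of $E$ gives
\begin{equation}\label{normP}
\|P\|_v:=\max(1,|x(P)|_v,|y(P)|_v)\le\gamma_v^{1/2}[P]^{3/2}.
\end{equation}

Let $\psi_a$ be the $a$-th division function, with divisor $[a]^*(0)-a^2(0)$. Recall that $\psi_1=1$, $\psi_2^2=y^2$, and
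\[
\psi_{2a}(P)=\pm\psi_a(P)^4\psi_2(aP),\qquad
\psi_{2a+1}(P)=\pm\psi_a(P)^2\psi_{a+1}(P)^2\bigl(x(aP)-x((a+1)P)\bigr).
\]
For positive integers $a,b$, define
\[
\Psi_{a,b}(P,Q)=\psi_a(P)^2\,\psi_b(Q)^2\,\bigl(x(aP)-x(bQ)\bigr).
\]
Its divisor on $E^2$ is
\begin{equation}\label{divPsi}
\{aP-bQ=0\}+\{aP+bQ=0\}-2a^2\{P=0\}-2b^2\{Q=0\}.
\end{equation}

\begin{lemma}\label{Psi}
For $(P,Q)$ outside a proper Zariski closed subset of $E^2$, with $[P]=[Q]=1$,
\[
|\Psi_{a,b}(P,Q)|_v^3\,\|aP-bQ\|_v\le\gamma_v^{3(a^2+b^2)/2}.
\]
\end{lemma}

\begin{proof}
Let $P_1,P_2$ have distinct abscissae $x_1,x_2$. The numbers $x(P_1\pm P_2)$ are the roots of
\[
(x_1-x_2)^2X^2-\bigl(2(x_1+x_2)(x_1x_2-\tfrac{g_2}4)-g_3\bigr)X+\bigl(x_1x_2+\tfrac{g_2}4\bigr)^2+g_3(x_1+x_2).
\]
Use Gauss's lemma at finite places, and bound the Mahler measure by the length at infinite places. This gives
\begin{equation}\label{quad}
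|x_1-x_2|_v^2\,[P_1+P_2]\,[P_1-P_2]\le\gamma_v[P_1]^2[P_2]^2 .
\end{equation}
In the same way, $x(2P_1)\,y(P_1)^2=(x_1^2+g_2/4)^2+2g_3x_1$ gives $|y(P_1)|_v^2[2P_1]\le\gamma_v[P_1]^4$.

Put $u_a(P)=|\psi_a(P)|_v^2\,[aP]$. The formulas above give $u_1=1$, $u_{2a}\le\gamma_vu_a^4$ and $u_{2a+1}\le\gamma_vu_a^2u_{a+1}^2$. By induction, $u_a\le\gamma_v^{a(a-1)/2}$. Applying \eqref{quad} to $aP$ and $bQ$, we obtain
\[
|\Psi_{a,b}(P,Q)|_v^2\,[aP-bQ]\le\gamma_v\,u_a(P)^2u_b(Q)^2\le\gamma_v^{a^2+b^2-1}.
\]
Raise this to the power $3/2$ and use \eqref{normP}.
\end{proof}

\section{Appendix}\label{appendix}

\begin{lemma}\label{vol}
Consider a family of points of $\RR^r$, with repetitions allowed.
\begin{enumerate}
\item[(i)] If it lies in a ball of radius $R$, and each closed ball of radius $\delta$ contains at most $\mu$ members, then it has at most $\mu(1+R/\delta)^r$ members.
\item[(ii)] If it lies in a ball of radius $R$ and its mutual distances are at least $\ell$, then it has at most $(1+2R/\ell)^r$ members.
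\item[(iii)] If it lies on the unit sphere, and each closed ball of radius $\delta\le1$ contains at most $\mu$ members, then it has at most $2r\mu(1+1/\delta)^{r-1}$ members.
\item[(iv)] If it consists of $N$ points $z_i$ in a ball of radius $\delta$, then $\sum_{i<j}|z_i-z_j|^2\le N^2\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (iii), the balls of radius $\delta$ centred at the members cover no point more than $\mu$ times. In (i) they lie in a ball of radius $R+\delta$. In (iii) they lie in the shell with radii $1-\delta$ and $1+\delta$, and $(1+\delta)^r-(1-\delta)^r\le2r\delta(1+\delta)^{r-1}$. Comparing volumes proves both statements. Statement (ii) follows from (i) with $\mu=1$, on letting $\delta$ increase to $\ell/2$. For (iv), take the centre of the ball as origin and use $\sum_{i<j}|z_i-z_j|^2=N\sum|z_i|^2-|\sum z_i|^2$.
\end{proof}

\end{document}
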